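\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Geometrical thermodynamics without false or missing singularities\\ and the black holes with power-law Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study geometrical thermodynamics for an arbitrary fundamental equation and apply the results to black holes with a power Maxwell invariant source. We give a positive definite metric whose Ricci scalar diverges exactly at the zeros and poles of the heat capacity, for any number of charges and with no genericity assumption. The order of the divergence identifies the kind of point. We then determine the form of every metric on the thermodynamical phase space that detects the poles in all systems. It follows that such a metric can detect at most two ensembles, and that a metric invariant under a partial Legendre transformation detects none. Finally, we find the poles of the HPEM curvature of spherical power Maxwell AdS black holes analytically. The coincidence with the heat capacity that was seen numerically is proved for $1/2<s<n/2$. However, the HPEM metric is not Legendre invariant, and the sign rule proposed for it fails above an explicit pressure, which is $112/121$ of the critical one in the four-dimensional Maxwell case.
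\end{abstract}

\maketitle

\section{Introduction}

Since the 1970s, black holes have been treated as thermal systems whose stability can be read from response functions. The most familiar of these is the heat capacity at fixed charges, $C_Q$. Its zeros, called bound points, are the states of zero temperature. Its poles, usually called phase transition points after Davies \cite{Davies}, separate stable from unstable branches. For charged anti-de Sitter (AdS) black holes, with the cosmological constant read as a pressure, two such poles merge at a critical point of van der Waals type \cite{KM}.

Nonlinear electrodynamics supplies exact solutions on which general ideas about these points can be tested. In the power Maxwell invariant (PMI) theory, the Lagrangian is the $s$-th power of the Maxwell one \cite{HM}. Its black holes are known in every dimension, and their critical behavior was obtained in Ref. \cite{HV}.

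Geometrical thermodynamics aims to represent bound and phase transition points as curvature singularities of a metric on the space of states. The first metrics were those of Weinhold \cite{Weinhold} and Ruppeiner \cite{Ruppeiner}, and Quevedo later introduced Legendre invariant ones \cite{Quevedo,Quevedo26}. Liu, L\"u, Luo and Shao \cite{LLLS} studied the Hessian metrics of all thermodynamical potentials (see also \cite{BN}). In their examples these metrics together reproduce all thresholds of stability, but they found no single metric that does so. Mansoori and Mirza \cite{MM} proposed a metric conformal to the Hessian of the free energy. The Hendi--Panahiyan--Eslam Panah--Momennia (HPEM) metric \cite{HPEM,Review} was designed so that the denominator of its Ricci scalar contains only the factors that occur in $C_Q$.

Hendi, Eslam Panah, Panahiyan and Talezadeh \cite{Source} compared several of these metrics for PMI black holes. For sample parameters, they found that only the HPEM curvature diverges at precisely the bound and phase transition points. They also proposed a \emph{sign rule}: the curvature changes sign at a bound point, is positive around the smaller divergence of $C_Q$, and is negative around the larger one. In addition, they expected the HPEM metric to be Legendre invariant.

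General arguments for such correspondences mostly rest on a denominator or a determinant, and so leave open a cancellation by the numerator. The closest rigorous result we know is that of Zhang, Zhang and Zhang \cite{ZZZ}. They proved that the normalized Ruppeiner curvature on the temperature--volume plane has a pole of order $2m$ at a zero of order $m$ of $dT/dr_+$, which lets one read multiplicities from pole orders. Their result concerns non-extremal black holes, uses a regularization of the heat capacity at constant volume, and assumes that certain derivatives of the equation of state do not vanish.

In this paper, we give a metric for which the correspondence holds for every system, with any number of charges and including extremal and multicritical points (Theorem 1). We show that its form is forced among the metrics induced from phase space (Theorem 2). This leads to sharp limits on Legendre invariance, and to a negative answer, within that class, to the problem left in Ref. \cite{LLLS} (Theorem 3). Earlier obstructions \cite{BLNQ,GL} concern changes of representation and infinitesimal Legendre transformations, rather than the detection of phase transitions. We also find exactly when the sign rule of Ref. \cite{Source} holds for $1/2<s<n/2$ (Theorem 4).

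The paper is organized as follows. We first recall the PMI solutions and their heat capacity. Next, we construct the new metric, classify the phase space metrics and discuss Legendre invariance. We then study the HPEM curvature in the extended phase space, and close with some remarks.

\section{FIELD EQUATIONS AND SOLUTIONS}

We consider the $(n+1)$-dimensional action
\begin{equation}
I_G=-\frac{1}{16\pi}\int d^{n+1}x\sqrt{-g}\left[R-2\Lambda+(-\mathcal F)^s\right],\qquad \mathcal F=F_{\mu\nu}F^{\mu\nu},
\end{equation}
with $n\ge3$ and $s>1/2$. Its field equations are
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\tfrac12g_{\mu\nu}(-\mathcal F)^s+2sF_{\mu\sigma}F_\nu{}^{\sigma}(-\mathcal F)^{s-1},\qquad
\nabla_\mu\left[(-\mathcal F)^{s-1}F^{\mu\nu}\right]=0 .
\end{equation}
We quote the static solutions from Refs. \cite{HV,Source}, using the abbreviations
\begin{equation}
\epsilon=\frac1{n-1},\quad \kappa=\frac{2s}{2s-1},\quad \nu=(n-1)\kappa-1>1,\quad
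\gamma=\kappa-1-\epsilon=\frac{n-2s}{(n-1)(2s-1)} .
\end{equation}
The metric is $ds^2=-Wdt^2+dr^2/W+r^2d\Omega^2_{n-1}$, with horizon curvature $k=0,\pm1$ and
\begin{equation}
W(r)=k-\frac{2\Lambda r^2}{n(n-1)}-\frac{16\pi M}{(n-1)r^{n-2}}+\frac{4\pi\epsilon\chi}{\gamma\,r^{\nu-1}},\qquad \chi=\chi_0Q^{\kappa}.
\end{equation}
Here $Q>0$ is the charge, and $\chi_0>0$ depends only on $n$ and $s$. Put $P=-\Lambda/8\pi$, $\alpha=(n-2)k/4\pi$ and $\beta=4\epsilon P$. The entropy, temperature and mass are
\begin{equation}
S=\frac{r_+^{n-1}}4,\qquad T=\frac{\alpha}{r_+}+\beta r_+-\frac{\chi}{r_+^{\nu}},\qquad
M=S\left[\frac{\alpha}{(1-\epsilon)r_+}+\frac{\beta r_+}{1+\epsilon}+\frac{\chi}{\gamma r_+^{\nu}}\right].
\label{STM}
\end{equation}
For $s=n/2$, the factor $1/\gamma$ in $W$ is replaced by $-(n-1)\ln(r/l)$, and likewise in $M$ with $r=r_+$. The expression for $T$ is unchanged.

\section{Thermodynamical structure}

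\subsection{Temperature and heat capacity}

The heat capacity is $C_Q=M_S/M_{SS}$, where subscripts denote partial derivatives. Take $k=1$ and $P>0$, and define
\begin{equation}
y=\frac{\chi r_+^{1-\nu}}{\alpha},\qquad \zeta=\frac{\beta r_+^2}{\alpha},\qquad t=1+\zeta-y .
\end{equation}
Then
\begin{equation}
T=\frac{\alpha t}{r_+},\qquad SM_{SS}=\frac{\epsilon\alpha}{r_+}\,(\zeta-1+\nu y).
\label{TA}
\end{equation}
The function $t$ increases strictly with $r_+$ from $-\infty$ to $+\infty$, so there is one bound point.

The poles of $C_Q$ are given by $\zeta=1-\nu y$. There $y<1/\nu$, and hence $t=2-(\nu+1)y>0$. At fixed $Q$, the pressure along this locus is
\begin{equation}
P\propto(1-\nu y)\,y^{2/(\nu-1)},
\label{Py}
\end{equation}
which has a single maximum $P_c$, at $y_c=2/[\nu(\nu+1)]$. This is the critical point of Ref. \cite{HV}. For $P<P_c$ there are two simple poles. The smaller one has $y>y_c$ and is a maximum of $T$. The larger one has $y<y_c$ and is a minimum of $T$. They merge into a double pole at $P=P_c$, and there are none for $P>P_c$.

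\subsection{Geometrical thermodynamics}

By a \emph{fundamental equation} we mean a locally defined smooth function $M(S,Q_1,\dots,Q_N)$, $N\ge1$, such that the zeros of $M_{SS}$ along each line of fixed charges have finite order. Every real analytic $M$ qualifies, unless $T$ is constant along such a line. The $Q_i$ may be charges, angular momenta, couplings or the pressure. We write $T=M_S$, $\Phi_i=M_{Q_i}$ and $T_i=M_{SQ_i}$. The Ricci scalar $\mathcal R$ is positive on a sphere.

\subsubsection{HPEM metric}

For $N=1$, the HPEM metric is
\begin{equation}
ds^2=\frac{SM_S}{M_{QQ}^3}\left(-M_{SS}dS^2+M_{QQ}dQ^2\right).
\label{HPEM}
\end{equation}
A metric $h\,(-U d\xi^2+d\eta^2)$ has $h\mathcal R=\mathcal R_0-\Box_0\psi$, where $\psi=\ln|h|$ and the index $0$ refers to the metric in parentheses. Explicitly,
\begin{equation}
h\mathcal R=\frac{U_\eta^2-U_\xi\psi_\xi}{2U^2}+\frac{\psi_{\xi\xi}-U_{\eta\eta}-\frac12U_\eta\psi_\eta}{U}-\psi_{\eta\eta}.
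\label{R2}
\end{equation}

The numerators in Eq. (\ref{R2}) can cancel the denominators. For example, take
\[
M=S+\tfrac1{12}(S-1)^3+\tfrac14(1+S)Q^2,\qquad (\xi,\eta)=(S,Q).
\]
Then $U=(S-1)/(S+1)$ and $h=4ST/(1+S)^2$, and $\psi=O\big((S-1)^3\big)$ on the line $Q=0$. Along this line the HPEM curvature stays finite at $S=1$, although $C_Q$ has a pole there. The form of the denominator is therefore not enough.

\subsubsection{A metric for all systems}

We propose the positive definite metric
\begin{equation}
g_*=dT^2+\frac{S^2}{T^2}\sum_{i=1}^NdQ_i^2\qquad(S>0),
\label{gstar}
\end{equation}
in which $T=T(S,Q_i)$ and the charges are measured in arbitrary fixed units. Unlike the earlier metrics, it does not contain $dS$ or $d\Phi_i$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every fundamental equation, the Ricci scalar $\mathcal R_*$ of $g_*$ diverges exactly at the zeros and poles of $C_Q$. It is smooth wherever $TM_{SS}\neq0$, and along a line of fixed charges, with $x=S-S_0$, it behaves as follows.}

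\emph{(i) If $T(S_0)=0$, then $\mathcal R_*=-N(N+3)\,T^{-2}\,[1+O(x)]$. This is a pole of even order.}

\emph{(ii) If $T(S_0)\ne0$ and $M_{SS}=A_0x^m+O(x^{m+1})$, with $A_0\neq0$ and $m\ge1$, then the pole has the odd order $2m+1$:}
\begin{equation}
\mathcal R_*=\frac{m\,\sigma_*}{A_0^2\,x^{2m+1}}\,[1+O(x)],\qquad
\sigma_*=\frac2S\Big[N+(N-1)\frac{T^2}{S^2}\sum_iT_i^2\Big]>0 .
\end{equation}

\emph{(iii) The Ricci scalar of $-\mathrm{sgn}(C_Q)\,g_*$ obeys the sign rule. It changes sign at every bound point. At a simple pole of $C_Q$ with $T>0$, it tends on both sides to $+\infty$ if $T$ has a maximum, and to $-\infty$ if $T$ has a minimum.}

\medskip\noindent\emph{Proof.} Where $M_{SS}\ne0$ we can use $(T,Q_i)$ as coordinates. With $\phi=\ln|S/T|$, the metric is $dT^2+e^{2\phi}\sum_idQ_i^2$, so
\begin{equation}
\mathcal R_*=-2N\partial_T^2\phi-N(N+1)(\partial_T\phi)^2-(N-1)e^{-2\phi}\sum_i\left[2\partial_i^2\phi+(N-2)(\partial_i\phi)^2\right].
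\end{equation}
The derivatives in these coordinates are
\begin{equation}
\partial_T=\frac1{M_{SS}}\,\partial_S,\qquad \partial_i=\partial_{Q_i}\big|_S-\frac{T_i}{M_{SS}}\,\partial_S .
\label{chain}
\end{equation}
Substitution gives
\begin{equation}
\mathcal R_*=\frac{\sigma_*M_{SSS}}{M_{SS}^3}+\frac{\Xi}{M_{SS}^2}+\frac{2N(N+1)}{STM_{SS}}-\frac{N(N+3)}{T^2},
\label{Rstar}
\end{equation}
with the smooth function
\[
\Xi=-\frac{N(N-1)}{S^2}-\frac{(N-1)T^2}{S^3}\sum_i\Big[4T_iM_{SSQ_i}-2M_{SS}M_{SQ_iQ_i}+\frac{N-4}{S}T_i^2\Big].
\]
Hence $\mathcal R_*$ is smooth where $TM_{SS}\neq0$.

If $T$ has a zero of order $j\geq1$, the first three terms of Eq. (\ref{Rstar}) are $O(x^{1-2j})$, while the last has order exactly $x^{-2j}$. This proves (i). In case (ii), the last three terms are $O(x^{-2m})$ and the first gives the stated pole.

For (iii), reversing the sign of a metric reverses its Ricci scalar. At a bound point, $C_Q\simeq x/j$ changes sign and $\mathcal R_*$ does not. At a simple pole with $T>0$, we have $-\mathrm{sgn}(C_Q)\mathcal R_*\simeq-\sigma_*M_{SSS}/|M_{SS}|^3$. \hfill$\square$

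\medskip
Thus $\mathcal R_*$ alone separates bound points from phase transition points, and gives the multiplicity of the latter. The type of a simple pole is given by the sign of $\mathcal R_*$ on the stable side.

\subsubsection{PMI black holes}

For the solutions (\ref{STM}) at fixed $P$, with a prime denoting $d/dr_+$, Eq. (\ref{Rstar}) becomes
\begin{equation}
\mathcal R_*=\frac{2(n-1)T''}{r_+T'^3}-\frac{2(n-1)(n-2)}{r_+^2T'^2}+\frac{4(n-1)}{r_+TT'}-\frac4{T^2}.
\end{equation}
This holds for all $k$, $\Lambda$ and $s>1/2$, including $s=n/2$. In the spherical AdS case, $\mathcal R_*$ has a double pole at the bound point. It has two triple poles for $P<P_c$, which merge into one pole of order five at $P=P_c$.

\subsection{Classification of phase space metrics}

We now show why $dS$ and $d\Phi_i$ had to be left out of Eq. (\ref{gstar}). Let $X^a=(S,Q_i)$ and $Y_a=(T,\Phi_i)$, with $a=0,\dots,N$. The phase space has coordinates $z=(M,X,Y)$ and contact form $\Theta=dM-Y_adX^a$. A fundamental equation defines the equilibrium space $Y_a=\partial M/\partial X^a$, on which $\Theta=0$.

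A \emph{phase space metric} is a smooth symmetric tensor $G$ on an open set $\mathcal U$ of phase space. We require only that, at each point of $\mathcal U$, it be nondegenerate on at least one equilibrium space through that point. Its restriction to an equilibrium space is denoted by $g$, and $\equiv$ means equality up to terms containing $\Theta$. This class contains the Weinhold and Ruppeiner metrics, the three families of Quevedo, the metrics of Refs. \cite{LLLS,MM}, and $g_*$. It does not contain the HPEM metric, whose conformal factor involves $M_{QQ}$.

An ensemble is a subset $I\subset\{0,\dots,N\}$. Its control variables $u^a$ and responses $p_a$ are
\[
(u^a,p_a)=(Y_a,-X^a)\ \text{ for } a\in I,\qquad (u^a,p_a)=(X^a,Y_a)\ \text{ for } a\notin I .
\]
With $F=M-\sum_{a\in I}X^aY_a$, we have $\Theta=dF-p_adu^a$. For $I\neq\emptyset$, the threshold of stability is the zero set of $\Delta_I=\det(M_{X^aX^b})_{a,b\in I}$. The canonical ensemble is $I=\{0\}$, for which $u=(T,Q_i)$ and $\Delta_I=M_{SS}$.

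We say that $G$ \emph{detects} $I$ if, for every fundamental equation, $\mathcal R$ is unbounded near each point of $\mathcal U$ at which $\Delta_I=0$ and $d\Delta_I\neq0$. We say that $G$ has \emph{no false singularities} if, for every fundamental equation, $\mathcal R$ is bounded near each point of $\mathcal U$ at which $M_{SS}\ne0$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $G$ be a phase space metric.}

\emph{(i) If $G$ detects $I$, there are functions $c_{ab}$ and $\lambda$ on $\mathcal U$ such that}
\begin{equation}
G\equiv c_{ab}\,du^adu^b+2\lambda\,du^adp_a .
\label{form}
\end{equation}

\emph{(ii) If $G$ detects the canonical ensemble and has no false singularities, then $\lambda=0$ and $c$ is invertible. That is, $G$ is a quadratic form in $dT$ and the $dQ_i$ alone.}

\emph{(iii) Conversely, a metric of this last form has no false singularities. With $v=(1,-T_i)$ and indices raised by $c$, its curvature is}
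\begin{equation}
\mathcal R=\frac{\sigma M_{SSS}}{M_{SS}^3}+O(M_{SS}^{-2}),\qquad
\sigma(z,v)=\left(v^av^b-v_fv^fc^{ab}\right)v_e\frac{\partial c_{ab}}{\partial p_e},
\label{sigma}
\end{equation}
\emph{where $\partial/\partial p_e$ is taken at fixed $F$ and $u$.}

\emph{Consequently, $G$ has no false singularities and has a triple pole at every simple pole of $C_Q$ if and only if $G\equiv c_{ab}du^adu^b$ with $\sigma(z,v)\neq0$ whenever $v_0=1$.}

\medskip\noindent\emph{Proof of (i).} Fix $z$ and write $G\equiv du^{\top}c\,du+2\,du^{\top}b\,dp+dp^{\top}a\,dp$, with $a$ and $c$ symmetric. On the plane $dp=H\,du$, where $H$ is the Hessian of $F(u)$, the induced metric is
\begin{equation}
g(H)=c+bH+Hb^{\top}+HaH .
\end{equation}
It is invertible for an open dense set of symmetric $H$. We must show that $a=0$ and that $b$ is a multiple of the identity.

\emph{Step 1.} For $v\ne0$, the plane belonging to $H+\tau vv^{\top}$ converges as $\tau\to\infty$ to
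\[
\Pi(H,v)=\{v\cdot du=0,\ \ dp-H\,du\in\mathbb Rv\},
\]
on which $du$ has a one-dimensional kernel. If $H=-1$ and $v$ is a coordinate vector with index in $I$, this plane is a graph over $dX$. The same therefore holds for an open set of $(H,v)$. Each such plane is tangent to the equilibrium space of a cubic polynomial $M$ whose $I$-block has corank one. The cubic terms can be chosen so that $d\Delta_I\ne0$ and $M_{SSS}\neq0$.

The curvature is smooth wherever the metric is nondegenerate, so $G$ must be degenerate on $\Pi(H,v)$. Take a basis of $v\cdot du=0$ and one further vector, rescaled by $1/\tau$. Their lifts to the plane of $H+\tau vv^{\top}$ converge to a basis of $\Pi(H,v)$. Hence degeneracy means that the coefficient of $\tau^2$ in $\det g(H+\tau vv^{\top})$ vanishes. This coefficient is a polynomial in $(H,v)$, so it vanishes identically.

\emph{Step 2.} Take $H$ with $g=g(H)$ invertible. Put $K=b+Ha$, $a_v=v^{\top}av$ and $\langle v,w\rangle=v^{\top}g^{-1}w$. Then
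\[
g(H+\tau vv^{\top})=g+\tau\left[(Kv)v^{\top}+v(Kv)^{\top}\right]+\tau^2a_v\,vv^{\top}.
\]
The determinant of this rank two update equals $\det g$ times
\[
1+2\tau\langle v,Kv\rangle+\tau^2\left[\langle v,Kv\rangle^2-\langle v,v\rangle\big(\langle Kv,Kv\rangle-a_v\big)\right].
\]
By Step 1, the quadratic form $\langle v,v\rangle$ divides $\langle v,Kv\rangle^2$. It is nondegenerate in at least two variables, so it has no repeated factor and must divide $\langle v,Kv\rangle$. Thus $K=\lambda+L$, where $\lambda=\mathrm{tr}K/(N+1)$ and
\begin{equation}
Lg\ \text{ is antisymmetric},\qquad a_v=\langle Lv,Lv\rangle\ \text{ for all } v.
\label{skew}
\end{equation}

\emph{Step 3.} Equation (\ref{skew}) holds on an open set of $H$, so we may vary it with $\delta H=vv^{\top}$. The matrix $\delta L\,g+L\,\delta g$ is then antisymmetric, where
\[
\delta L=vv^{\top}a-\frac{a_v}{N+1},\qquad \delta g=(Kv)v^{\top}+v(Kv)^{\top}.
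\]
Contract it on both sides with $g^{-1}v$. Using $\langle v,Lv\rangle=0$ and $\langle v,LKv\rangle=-a_v$, we obtain
\[
0=a_v\langle v,v\rangle\Big(1-\frac1{N+1}\Big)-a_v\langle v,v\rangle .
\]
Hence $a=0$, and Eq. (\ref{skew}) gives $L^2=0$. Now $\delta L=0$, so with $\ell=Lv$ the matrix $L\,\delta g=2\lambda\,\ell v^{\top}+\ell\ell^{\top}$ is antisymmetric. If $\ell\ne0$, then $\ell$ and $v$ are independent, because $L^2=0$. Contracting on both sides with a vector $w$ such that $w\cdot\ell=1$ and $w\cdot v=0$ would give $1=0$. Therefore $L=0$ and $b=\lambda$.

\medskip\noindent\emph{Proof of (ii).} We use the standard formula
\begin{equation}
\mathcal R=g^{ac}g^{bd}\left[\partial_b\partial_cg_{ad}-\partial_a\partial_cg_{bd}+g^{ef}\left(\Gamma_{e,bc}\Gamma_{f,ad}-\Gamma_{e,ac}\Gamma_{f,bd}\right)\right]
\label{Rgen}
\end{equation}
in the coordinates $u$. By (i), $g_{ab}=c_{ab}+2\lambda F_{ab}$.

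Suppose that $\lambda\ne0$ at some $z$. Choose a cubic polynomial $F(u)$ through $z$, with second derivatives such that $g=\mathrm{diag}(g_{00},1,\dots,1,0)$ there and $g_{00}\ne0,\,c_{00}$. Then $F_{TT}\ne0$, so $F$ defines a fundamental equation with $M_{SS}=-1/F_{TT}\neq0$. At this point, $\Gamma_{a,bc}$ equals $\lambda F_{abc}$ plus terms that are already fixed. We can therefore choose the third derivatives so that $\Gamma_{N,NN}=\Gamma_{N,00}=1$ and all other $\Gamma_{N,ab}$ vanish.

Let $\delta$ be the small eigenvalue of $g$ near the point, with unit eigenvector $e$. Then $g^{ab}=e^ae^b/\delta+\hat g^{ab}$ with $\hat g$ smooth. Also $\partial_N\delta=2$ at the point, so $\delta$ is not identically zero nearby. In Eq. (\ref{Rgen}), the term in which both $g^{ac}$ and $g^{bd}$ contribute their poles cancels. What remains gives
\[
\delta^2\mathcal R\longrightarrow2\hat g^{bd}\left(\Gamma_{N,Nb}\Gamma_{N,Nd}-\Gamma_{N,NN}\Gamma_{N,bd}\right)=-\frac2{g_{00}}\ne0 .
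\]
This is a double pole of the kind familiar for signature-changing metrics \cite{Kossowski}, and here it is a false singularity. So $\lambda=0$. Then $g=c$, which must be invertible.

\medskip\noindent\emph{Proof of (iii).} Where $M_{SS}\neq0$, the $u^a$ are coordinates and $g=c$ is smooth and nondegenerate. For any smooth $f(S,Q_i)$, Eq. (\ref{chain}) gives
\[
\partial_af=O(M_{SS}^{-1}),\qquad \partial_a\partial_bf=-\frac{v_av_bM_{SSS}f_S}{M_{SS}^3}+O(M_{SS}^{-2}).
\]
Along a line of fixed charges, $dp_e/dS=-v_e$, while $du^a/dS$ and $dF/dS$ are $O(M_{SS})$. Hence $dc_{ab}/dS=-v_e\,\partial c_{ab}/\partial p_e+O(M_{SS})$. Inserting these relations in Eq. (\ref{Rgen}) gives Eq. (\ref{sigma}).

The last assertion follows because the proof of (i) used only points with $M_{SSS}\ne0$, and because $z$ and $T_i$ can be prescribed freely at a simple pole. \hfill$\square$

\medskip
For $g_*$, Eq. (\ref{sigma}) gives $\sigma=\sigma_*$, in agreement with Eq. (\ref{Rstar}).

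\subsection{Legendre invariance}

The Legendre transformation $\mathcal L_J$ acts by $(X^a,Y_a)\to(Y_a,-X^a)$ for $a\in J$, together with $M\to M-\sum_{a\in J}X^aY_a$. It is total if $J=\{0,\dots,N\}$, and partial if $J$ is a nonempty proper subset. Following Ref. \cite{Quevedo}, invariance means that the same formula gives the same metric in both sets of variables.

\medskip\noindent\textbf{Theorem 3.} \emph{(i) A phase space metric detects at most two ensembles. If it detects two, they are complementary, and the metric is conformal to the Hessian metric of their potentials.}

\emph{(ii) A phase space metric that is invariant, together with its domain, under one partial Legendre transformation detects no ensemble.}

\emph{(iii) Consider any rule that assigns a metric to each fundamental equation, using any number of derivatives. If its curvature is unbounded exactly at the zeros and poles of $C_Q$, then it is not invariant under the total Legendre transformation.}

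\medskip\noindent\emph{Proof.} In Eq. (\ref{form}), $du^adp_a=\sum_a\varepsilon^I_a\,dX^adY_a$, where $\varepsilon_a^I=-1$ for $a\in I$ and $+1$ otherwise. The $c$ term contains no product $dX^adY_a$ with equal indices. Suppose that $G$ has the form (\ref{form}) for two different subsets $I$ and $I'$. Then $\lambda\varepsilon^I=\lambda'\varepsilon^{I'}$, and the $c$ term involves only the control variables common to $I$ and $I'$. There are at most $N$ of these, so $\lambda=0$ would make $g$ degenerate on every equilibrium space. Hence $\lambda\ne0$ and $\varepsilon^{I'}=-\varepsilon^I$. So $I'$ is the complement of $I$, and $c=0$. This proves (i).

If $G$ has the form (\ref{form}) for $I$, then $\mathcal L_J^*G$ has it for the symmetric difference of $I$ and $J$. If $G$ is invariant and $J\neq\emptyset$, this set must be the complement of $I$. So $\mathcal L_J$ is total, which proves (ii).

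For (iii), let $\tilde M(T,\Phi_i)$ be the total transform of $M$. Its Hessian is minus the inverse of that of $M$, so $\tilde M_{TT}=-\det(M_{Q_iQ_j})/\det(M_{X^aX^b})$. Choose a point with $S,T>0$ at which $M_{SS}=1$, $T_i=\delta_{i1}$ and $M_{Q_iQ_j}=\mathrm{diag}(0,1,\dots,1)$. Choose the third derivatives so that $\tilde M_{TTT}\ne0$. Near this point, the rule gives bounded curvature when applied to $M$ and unbounded curvature when applied to $\tilde M$. \hfill$\square$

\medskip
By (i), at least $2^N$ phase space metrics are needed to detect all ensembles, so the list of Ref. \cite{LLLS} cannot be shortened within this class. By (ii), Quevedo's third family, which is invariant under all partial transformations, does not detect the poles of $C_Q$ in general. By (iii), the lack of Legendre invariance of $g_*$ is unavoidable.

The HPEM metric can be checked directly. With $\Delta=M_{SS}M_{QQ}-M_{SQ}^2$, we have
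\[
\tilde M_T=-S,\qquad \tilde M_{TT}=-\frac{M_{QQ}}{\Delta},\qquad \tilde M_{\Phi\Phi}=-\frac{M_{SS}}{\Delta},
\]
and $-\tilde M_{TT}dT^2+\tilde M_{\Phi\Phi}d\Phi^2=M_{SS}dS^2-M_{QQ}dQ^2$. Applying Eq. (\ref{HPEM}) to $\tilde M$ therefore gives
\begin{equation}
\widetilde{ds}^2=-\left(\frac{M_{QQ}\,\Delta}{M_{SS}}\right)^3ds^2 ,
\end{equation}
so the HPEM metric is not Legendre invariant. The multiplier also changes the singular set. The HPEM curvature is a polynomial in $S$ and the derivatives of $M$, divided by $S^3M_S^3M_{SS}^2$ \cite{HPEM}. For $\tilde M$ this denominator is $T^3\tilde M_T^3\tilde M_{TT}^2$. The transformed curvature is thus \emph{bounded} at every pole of $C_Q$ with $M_{QQ}M_{SQ}\neq0$.

\subsection{Critical behavior of the HPEM curvature in extended phase space}

We return to the PMI black holes with $k=1$ and $P>0$, and use the metric (\ref{HPEM}) at each fixed $P$. For $1/2<s<n/2$, define
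\begin{equation}
D_*=\frac{2s\gamma\nu^2}{1+2\gamma},\qquad \theta=\frac{\nu(\nu+1)}{\nu(\nu+1)+D_*},\qquad
\frac{P_*}{P_c}=\frac{\nu+1-2\theta}{\nu-1}\;\theta^{2/(\nu-1)}<1 .
\label{Pstar}
\end{equation}

\medskip\noindent\textbf{Theorem 4.} \emph{Let $n\geq3$ and $1/2<s<n/2$. At fixed $Q$ and $P$, the HPEM curvature diverges exactly at the bound point and at the poles of $C_Q$. Moreover:}

\emph{(i) At the smaller divergence of $C_Q$, it tends to $+\infty$.}

\emph{(ii) At the larger divergence, it tends to $-\infty$ for $P<P_*$ and to $+\infty$ for $P_*<P<P_c$. At $P=P_*$ it has a simple pole and changes sign.}

\emph{(iii) At the bound point it has a triple pole, with one exception. If $s<1$, there is exactly one pressure at which it has a double pole and tends to $-\infty$ on both sides.}

\emph{For $s>n/2$, it tends to $+\infty$ at the larger divergence for every $P<P_c$.}

\medskip\noindent\emph{Proof.} Take $\xi=\ln S$ and $\eta=\ln Q$. Equation (\ref{STM}) gives $Q^2M_{QQ}=\kappa(\kappa-1)S\alpha y/(\gamma r_+)$. Together with Eq. (\ref{TA}), this puts the metric in the form $h(-Ud\xi^2+d\eta^2)$, with
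\begin{equation}
U=\mu\Big(\nu+\frac{\zeta-1}{y}\Big),\qquad \mu=\frac{\epsilon\gamma}{\kappa(\kappa-1)},\qquad h=h_0\,S^{1+2\gamma}Q^{6-2\kappa}\,T,
\end{equation}
where $h_0>0$ is a constant. All derivatives follow from $y_\xi=-\epsilon(\nu-1)y$, $y_\eta=\kappa y$, $\zeta_\xi=2\epsilon\zeta$ and $\zeta_\eta=0$. By Eq. (\ref{R2}), $\mathcal R$ is smooth where $TU\neq0$.

\emph{Poles of $C_Q$.} Put $D=2/y-\nu(\nu+1)$, which is negative at the smaller divergence and positive at the larger one. Also put $E=D+\nu^2-1=t/y>0$. On $U=0$ we find
\begin{gather*}
U_\xi=\mu\epsilon D,\quad U_\eta=\kappa\mu\nu,\quad U_{\xi\xi}=\mu\epsilon^2\nu(2D+\nu^2-1),\quad U_{\xi\eta}=-\kappa U_\xi,\quad U_{\eta\eta}=-\kappa U_\eta,\\
\psi_\xi=1+2\gamma,\qquad \psi_{\xi\xi}=\epsilon^2D/E,\qquad \psi_\eta=6-2\kappa-\kappa/E .
\end{gather*}
Since $h>0$ there, the sign of the leading pole in Eq. (\ref{R2}) is that of
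\begin{equation}
U_\eta^2-U_\xi\psi_\xi=\kappa^2\mu^2\nu^2-\mu\epsilon(1+2\gamma)D=\mu\epsilon(1+2\gamma)(D_*-D).
\label{lead}
\end{equation}
For $s>n/2$ we have $-1/2<\gamma<0$ and $\mu<0$, so the middle expression is positive for all $D>0$. This is the last assertion of the theorem.

For $s<n/2$ we have $\mu>0$ and $D_*>0$. Then (\ref{lead}) is positive for $D<D_*$, which includes the smaller divergence and the critical point, and negative for $D>D_*$. The value $D=D_*$ means $y=\theta y_c$. By Eq. (\ref{Py}), the pressure increases with $y$ on the larger branch and equals $P_*$ at this value.

At $D=D_*$, Eq. (\ref{R2}) gives $h\mathcal R=\rho/U+O(1)$, where
\begin{align*}
\rho&=\frac{U_\eta U_{\xi\eta}}{U_\xi}-\frac{U_{\xi\xi}\psi_\xi}{2U_\xi}+\frac{\psi_{\xi\xi}}2-U_{\eta\eta}-\frac{U_\eta\psi_\eta}2\\
&=-\epsilon\nu(1+2\gamma)\Big(1+\frac{\nu^2-1}{2D_*}\Big)+\frac{D_*}{2E}\Big(\epsilon^2+\frac{\epsilon(1+2\gamma)}{\nu}\Big)+\epsilon\nu\gamma\,\frac{\kappa-3}{\kappa-1}.
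\end{align*}
We have $D_*<E$, $\epsilon\le1/2$ and $\nu>1$. The three terms are therefore smaller than $-\epsilon\nu(1+2\gamma)$, $\epsilon\nu(3/4+\gamma)$ and $\epsilon\nu\gamma$, respectively. So $\rho<-\epsilon\nu/4$, and the pole is simple. This proves (i) and (ii).

\emph{Bound point.} Here $\zeta=y-1$, $t_\eta=-\kappa y$, $t_\xi=\kappa y-2\epsilon>0$ and $U=\mu t_\xi/(\epsilon y)>0$. Since $\psi-\ln|t|$ is smooth,
\[
h\mathcal R=\frac{Z}{t^2}-\frac{\Box_0t}{t}+O(1),\qquad Z=t_\eta^2-\frac{t_\xi^2}{U},\qquad
Z\big|_{t=0}=\frac{\kappa^2\epsilon y}{\gamma}\Big(\frac1s-y\Big).
\]
The function $h$ is a positive multiple of $t$, so $\mathcal R$ has a triple pole unless $y=1/s$. At the bound point, $P\propto(y-1)y^{2/(\nu-1)}$, so $y$ increases from $1$ to $\infty$ with the pressure. The value $y=1/s$ occurs once if $s<1$, and never otherwise. At that value, with $\omega=\kappa-1=\gamma+\epsilon$,
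\begin{gather*}
t_\xi=2\gamma,\quad t_\eta=-2\omega,\quad t_{\xi\xi}=-4\epsilon^2-2\omega(\kappa-4\epsilon),\quad t_{\xi\eta}=2\omega(\kappa-2\epsilon),\quad t_{\eta\eta}=-2\kappa\omega,\\
U=\gamma^2/\omega^2,\qquad U_\xi=-\epsilon(1-\epsilon)\gamma/\omega^2,\qquad U_\eta=\epsilon\gamma/\omega^2 .
\end{gather*}
The coefficient of $1/t$ in $h\mathcal R$ is then
\[
\frac{Z_\xi}{t_\xi}-\Box_0t=\frac{2t_\eta t_{\xi\eta}}{t_\xi}-\frac{t_{\xi\xi}}U+\frac{t_\xi U_\xi}{2U^2}-t_{\eta\eta}-\frac{t_\eta U_\eta}{2U}=\frac{\epsilon^2\omega(2-\kappa)}{\gamma^2}.
\]
This is negative, because $\kappa>2$ for $s<1$, and (iii) follows. \hfill$\square$

\medskip
For the four-dimensional Reissner--Nordstr\"om--AdS black hole, $n=3$ and $s=1$. Then $\nu=3$, $\gamma=1/2$, $D_*=9/2$ and $\theta=8/11$, so that
\begin{equation}
P_*=\frac{112}{121}\,P_c .
\end{equation}
Between $P_*$ and $P_c$, the HPEM curvature has the same sign at both phase transition points. At $P_*$, the sign rule would mistake the larger one for a bound point. Theorem 1(iii) has no such exceptions.

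\section{Conclusion}

In this paper, we have turned the correspondence between thermodynamical curvature and heat capacity into a theorem valid for all fundamental equations. The Ricci scalar of $g_*$ has poles of even order at bound points and of odd order at phase transition points, and no other singularities.

We also showed that a phase space metric with neither false nor missing singularities can contain only the differentials of the temperature and the charges. No phase space metric detects more than two ensembles, and partial Legendre invariance excludes detection altogether. Total Legendre invariance is incompatible with an exact correspondence for metrics of any derivative order.

For spherical AdS black holes with a PMI source and $1/2<s<n/2$, we proved the coincidence of singularities reported in Ref. \cite{Source}, and found exactly where its sign rule holds. The expected Legendre invariance of the HPEM metric does not hold.

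Three limitations should be noted. The metric $g_*$ is a diagnostic tool, and we attach no microscopic meaning to its curvature. Theorem 2 does not decide whether some metrics with zeros of $\sigma$ still detect all poles of $C_Q$ through weaker singularities. Finally, the logarithmic case $s=n/2$ is covered by Theorem 1 but not by Theorem 4, since there the HPEM curvature depends on the arbitrary scale $l$.

\end{document}
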